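# A Sharp Singularity Theorem with Torsion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a singularity theorem for spacetimes with torsion whose metric may violate the strong energy condition. For vectorial and totally antisymmetric torsion, the hypothesis compares the Riemann-Cartan Ricci tensor with an algebraic expression in the torsion, and the torsion vector need not be a gradient. The future of a contracting compact Cauchy surface then has finite volume, and almost every timelike or null geodesic is incomplete. The same holds for almost every autoparallel along which the integral of the torsion vector is bounded above. The vectorial coefficients and the volume constant are optimal. Tensorial torsion enters through a derivative term which no covariant polynomial can replace. The theorem of van de Venn, Agarwal and Vasak is recovered as a limiting case.

## I. Introduction

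Hawking's theorem [1] bounds the lifetime of a contracting universe under the strong energy condition (SEC). Its proof combines the focusing of geodesics with their length-maximising property. Torsion separates these two ingredients, because autoparallels in general do not maximise length.

Hehl, von der Heyde and Kerlick [2] carried the classical theorems over to Einstein-Cartan theory by means of an effective energy-momentum tensor; see also [3,4]. Luz and Mena [5] obtained focusing theorems under a restriction that excludes a torsion vector with a component along the congruence. Van de Venn, Agarwal and Vasak [6] stated a theorem for arbitrary torsion, assuming $R_{\mu\nu}\xi^\mu\xi^\nu\ge C(\xi)$ with a congruence-dependent scalar $C$. As explained in Sec. II, this hypothesis implies the SEC for the metric. The theorems for integrable Weyl geometry [7] and Bakry-Émery spacetimes [8,9] go beyond the SEC, but concern gradient fields. Volume bounds of Heintze-Karcher type [10–12], the associated volume singularities [13], and the recent theorem of [14] use Levi-Civita Ricci bounds or their synthetic analogues.

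Here we replace the congruence by a flow of hypersurfaces. Suppose that torsion consists of a vector $S_\mu$ and a totally antisymmetric part $B$, and that for some $\beta>3$ and all unit timelike $\xi$,

$$
R_{\mu\nu}\xi^\mu\xi^\nu\ \ge\ \tfrac89P^{\mu\nu}S_\mu S_\nu+\tfrac{4\beta}{9}(S_\mu\xi^\mu)^2-B_{\mu\rho\sigma}B_\nu{}^{\rho\sigma}\xi^\mu\xi^\nu ,\tag{1}
$$

where $P^{\mu\nu}=g^{\mu\nu}+\xi^\mu\xi^\nu$. If the future unit normal $U$ of a Cauchy surface $\Sigma$ has $\theta=\nabla_\mu U^\mu<0$, we show that

$$
\operatorname{Vol}J^+(\Sigma)\le\frac{3\beta}{4(\beta-3)}\int_\Sigma\frac{dA}{|\theta|}.\tag{2}
$$

None of the constants $8/9$, $3$ and $3\beta/(4(\beta-3))$ can be improved. We also bound the measure of long-lived causal geodesics and autoparallels. These statements belong to one theorem, valid for arbitrary torsion, which contains that of [6].

Several tools have precedents. Lorentzian inverse mean curvature flow was studied by Gerhardt [15], and our gradient estimate follows Bartnik [16]. Monotonicity of $\int dA/H$ is used by Brendle [17], and Li and Xia [18] prove Riemannian Heintze-Karcher inequalities for gradient-type affine connections. The absorption of a divergence term is modelled on Galloway and Schoen [19]. Incompleteness through blueshift is the mechanism of Borde, Guth and Vilenkin [20].

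Section II introduces the energy condition, and Sec. III derives a monotonicity formula. Section IV constructs a foliation with controlled lapse, which Sec. V relates to affine lengths. Particular torsion forms are examined in Sec. VI. The theorem is proved in Sec. VII, and Sec. VIII concludes. Spacetime is smooth, four-dimensional and time-oriented, with signature $(-+++)$. A ring denotes Levi-Civita quantities. We work towards the future; reversing time gives the past version.

## II. Theoretical framework

We use the conventions of [6]. The connection is $\Gamma^\lambda{}_{\mu\nu}=\mathring\Gamma^\lambda{}_{\mu\nu}+K^\lambda{}_{\mu\nu}$, with the derivative index last and $K_{\lambda\mu\nu}=-K_{\mu\lambda\nu}$. The torsion is $S^\lambda{}_{\mu\nu}=K^\lambda{}_{[\mu\nu]}$, and $S_\mu=S^\lambda{}_{\mu\lambda}$. Then

$$
K_{\lambda\mu\nu}=\tfrac23(g_{\lambda\nu}S_\mu-g_{\mu\nu}S_\lambda)+W_{\lambda\mu\nu},\qquad W=B+Z .
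$$

Here $B$ is totally antisymmetric, and the *tensorial part* $Z$ is traceless with $Z_{[\lambda\mu\nu]}=0$.

For a one-form $Y$ and a unit timelike vector $\xi$, put $|Y|_\xi^2=P^{\mu\nu}Y_\mu Y_\nu$ and

$$
\mathcal R_Y(\xi)=\big(\mathring R_{\mu\nu}-2\mathring\nabla_\mu Y_\nu\big)\xi^\mu\xi^\nu+\mathring\nabla^\mu Y_\mu .\tag{3}
$$

On a spacelike hypersurface with future unit normal $U$ and mean curvature $H=\mathring\nabla_\mu U^\mu$, put $\theta_Y=H+3Y(U)$.

**Proposition 1.** *If $Y_\mu=\frac23S_\mu$, then $\theta_Y=\theta$ and*

$$
R_{\mu\nu}\xi^\mu\xi^\nu=\mathcal R_Y(\xi)+2|Y|_\xi^2+\big[(\mathring\nabla_\lambda+Y_\lambda)Z^\lambda{}_{\mu\nu}-W^\lambda{}_{\rho\nu}W^\rho{}_{\mu\lambda}\big]\xi^\mu\xi^\nu .\tag{4}
$$

*Proof.* The first claim follows from $K^\lambda{}_{\mu\lambda}=3Y_\mu$. For the second, contract

$$
R_{\mu\nu}=\mathring R_{\mu\nu}+\mathring\nabla_\lambda K^\lambda{}_{\mu\nu}-3\mathring\nabla_\nu Y_\mu+3Y_\rho K^\rho{}_{\mu\nu}-K^\lambda{}_{\rho\nu}K^\rho{}_{\mu\lambda}
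$$

with $\xi^\mu\xi^\nu$. The first three terms give $\mathcal R_Y$ and the divergence of $Z$. With $\zeta=Y_\lambda Z^\lambda{}_{\mu\nu}\xi^\mu\xi^\nu$, the fourth gives $3|Y|_\xi^2+3\zeta$. The fifth gives $-|Y|_\xi^2-2\zeta$ and the $WW$ term. ∎

Fix $m\ge1$ and $\beta>3(m+3)/(4m)$, and define

$$
\alpha_m=\frac{(m-1)^2}{4(m+1)},\qquad \kappa_m=\frac{m+3}{m}\Big(\frac13-\frac{m+3}{4m\beta}\Big)>0,\qquad c=\frac13-\frac1{4\beta}>0 .
$$

Our **modified SEC** requires, for some one-form $Y$ and all unit timelike $\xi$,

$$
\mathcal E_Y(\xi):=\mathcal R_Y(\xi)-\alpha_m|Y|_\xi^2-\beta\,Y(\xi)^2\ \ge\ 0 .\tag{5}
$$

For $Y=\frac23S$, Eq. (4) turns (5) into a condition on the Riemann-Cartan Ricci tensor. If also $m=1$ and $Z=0$, that condition is (1). For $Y=0$, (5) is the metric SEC.

The hypothesis of [6] implies the case $Y=0$. There $C$ is the remainder in

$$
\dot\theta^{(g)}=-\tfrac13(\theta^{(g)})^2-|\sigma^{(g)}|^2-R_{\mu\nu}U^\mu U^\nu+C(U).
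$$

The variables $\theta^{(g)}$ and $\sigma^{(g)}$ measure the rate of change of lengths of connecting vectors, so they equal the Levi-Civita expansion and shear. The proof in [6] applies the hypothesis to irrotational geodesic congruences. For these, the ordinary Raychaudhuri equation gives $R_{\mu\nu}U^\mu U^\nu-C(U)=\mathring R_{\mu\nu}U^\mu U^\nu$. Every unit timelike vector is locally tangent to such a congruence.

## III. Raychaudhuri Equation for a Foliation

Let closed spacelike hypersurfaces $\Sigma_t$ move with velocity $NU$. Write $k$ for the second fundamental form, $\sigma$ for its trace-free part, and $D$, $\operatorname{div}$, $\Delta$ for the intrinsic operators. Split $Y^\sharp=X-\phi U$ with $X$ tangent, so that $\phi=Y(U)$.

The standard variation formulae are

$$
\mathring\nabla_{\partial_t}U=DN,\qquad \partial_t\,dA=NH\,dA,\qquad \partial_tH=\Delta N-N\big(|k|^2+\mathring R(U,U)\big).
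$$

They give

$$
\partial_t\theta_Y=\Delta N+3X\cdot DN-N\big(|k|^2+\mathring R(U,U)-3(\mathring\nabla_UY)(U)\big).\tag{6}
$$

Since $\mathring\nabla^\mu Y_\mu=\operatorname{div}X-\phi H-(\mathring\nabla_UY)(U)$, this is

$$
\partial_t\theta_Y=\Delta N+3X\cdot DN+N\operatorname{div}X-N\big(|\sigma|^2+\tfrac13\theta_Y^2-\theta_Y\phi+\mathcal R_Y(U)\big).\tag{7}
$$

The term $\operatorname{div}X$ has no sign, which obstructs a pointwise focusing argument. We remove it by integration.

**Proposition 2.** *Let $q\ge1$ and $N>0$. Suppose that $\theta_Y=f(N)$, with $f$ smooth and increasing on $[0,\infty)$, and that $\mathcal R_Y(U)\ge\alpha_q|X|^2+\beta\phi^2+\eta$ for a constant $\eta$. Set*

$$
G(N)=q\int_0^Ns^{q+1}f'(s)\,ds,\qquad r=\frac{G}{qN^{q+1}},\qquad z=3r-f(N).
$$

*Then*

$$
\frac d{dt}\int G\,dA\le-\int\mathcal D\,dA,\qquad \mathcal D(N):=qN^{q+2}\big(\eta+cz^2-rz\big).\tag{8}
$$

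*Proof.* Integration by parts gives

$$
\begin{aligned}
\int N^{q+1}\big(\Delta N+3X\cdot DN+N\operatorname{div}X\big)
&=-\int\big[(q+1)N^q|DN|^2+(q-1)N^{q+1}X\cdot DN\big]\\
&\le\alpha_q\int N^{q+2}|X|^2 .
\end{aligned}
$$

Now $\partial_tG=qN^{q+1}\partial_t\theta_Y$ and $H=\theta_Y-3\phi$. By (7),

$$
\frac d{dt}\int G\le-q\int N^{q+2}\big[\eta+\tfrac13\theta_Y^2-\theta_Y\phi+\beta\phi^2-r(\theta_Y-3\phi)\big].
$$

The bracket equals $\eta+\frac13z^2-rz+z\phi+\beta\phi^2$, and $z\phi+\beta\phi^2\ge-z^2/(4\beta)$. ∎

For $q=1$ the mixed term $X\cdot DN$ cancels. This is the origin of the optimal coefficient in (1).

The model speed is $f_0(N)=-b-1/N$ with $b\ge0$, which for $b=0$ is inverse mean curvature flow. For this function,

$$
G=N^q,\qquad r=\frac1{qN},\qquad z=b+\frac{q+3}{qN},\qquad cz-r=cb+\frac{q\kappa_q}{(q+3)N}.
$$

Hence, if $\eta\ge0$ and $\kappa_q>0$,

$$
\mathcal D\ge q\kappa_qN^q+cb^2N^{q+2}.\tag{9}
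$$

## IV. Construction of the Foliation

The model flow may break down or leave every compact set. We therefore add a barrier and regularise the speed.

Suppose first that $\Sigma$ is a compact spacelike Cauchy surface and that (5) holds on $J^+(\Sigma)$. By [21], every smooth spacelike Cauchy surface is a level set of a Cauchy time function $\tau$ for which

$$
\mathcal M=\mathbb R\times\Sigma,\qquad g=-h^2d\tau^2+g_\tau .
$$

Take $\Sigma=\{\tau=0\}$, fix $T>0$, and set

$$
\tilde Y=Y-\psi\,d\tau,\qquad \psi(\tau)=\big(e^{\Lambda(T-\tau)}-1\big)^{-1},\qquad \psi'=\Lambda(\psi+\psi^2).
$$

By (3),

$$
\mathcal R_{\tilde Y}-\mathcal R_Y=\psi'\big(2\xi(\tau)^2+h^{-2}\big)+\psi\big(2\xi^\mu\xi^\nu\mathring\nabla_\mu\mathring\nabla_\nu\tau-\mathring\Box\tau\big).
$$

On the slab $0\le\tau\le T$, we have $|\xi(\tau)|\ge1/h$, and all components of $\xi$ are $O(|\xi(\tau)|)$. The algebraic terms in (5) thus change by $O\big((\psi+\psi^2)\xi(\tau)^2\big)$, uniformly in $\Lambda$. For large $\Lambda$,

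$$
\mathcal E_{\tilde Y}(\xi)\ge\mathcal E_Y(\xi)+(\psi+\psi^2)\,\xi(\tau)^2 .\tag{10}
$$

Fix such a $\Lambda$. Since $\psi$ has a positive lower bound, there is $\eta>0$ with

$$
\mathcal E_{\tilde Y}(\xi)\ge\eta\big(1+|\tilde Y|_\xi^2\big)\qquad(0\le\tau<T).\tag{11}
$$

Moreover $\theta_{\tilde Y}\le\theta_Y$, and on the level sets of $\tau$ we have $\theta_{\tilde Y}\to-\infty$ uniformly as $\tau\to T$.

For $0<\delta<1$ define

$$
f_\delta(N)=\delta\ln(1+N)-b-\frac1{N+\delta}.
$$

This is a concave increasing bijection from $(-\delta,\infty)$ to $\mathbb R$, and $Nf_\delta'(N)$ is bounded for $N\ge0$.

**Proposition 3.** *Let $\Sigma_0\subset\{\tau<T\}$ be a closed spacelike graph on which $\theta_{\tilde Y}<-b$. For small $\delta$, the flow determined by $f_\delta(N)=\theta_{\tilde Y}$ exists for all $t\ge0$, has $N>0$, and stays in $\{\tau<T\}$. For every $T_1<T$ there is a time $t_1$, independent of $\delta$, with $\Sigma_{t_1}\subset\{\tau>T_1\}$.*

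The proof is given in Appendix A. In the next statement $\Sigma$ need not be compact.

**Proposition 4.** *Assume (5) on $J^+(\Sigma)$, and $\theta_Y<-b\le0$ on $\Sigma$. Let $\mathcal K\subset\mathcal M$ be compact, $\mathcal O=I^-(\mathcal K)\cap J^+(\Sigma)$, and $\varepsilon>0$. Then $\mathcal O$ has a smooth time function $t$ with timelike gradient, vanishing on $\Sigma$, whose lapse satisfies, for all $t\ge0$,*

$$
e^{m\kappa_mt}\|N\|_m^m+cb^2\int_0^te^{m\kappa_ms}\|N\|_{m+2}^{m+2}\,ds\le\int_\Sigma\frac{dA}{(|\theta_Y|-b)^m}+\varepsilon .\tag{12}
$$

*The norms are $L^p$ norms on the level sets in $\mathcal O$.*

*Proof.* We treat compact $\Sigma$ here and the general case in Appendix B. Choose $0<T_1<T$ with $\mathcal K\subset\{\tau<T_1\}$. By Proposition 3, the hypersurfaces $\Sigma_t$ with $0\le t\le t_1$ foliate a region containing $\mathcal O$. Their areas are bounded independently of $\delta$, because their induced metrics are at most $g_\tau$.

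Let $q=m+\epsilon$, with $\epsilon>0$ so small that $\alpha_q\le\alpha_m+\eta$. By (11), Proposition 2 applies to $\tilde Y$. Note that $q\kappa_q\ge m\kappa_m$. We claim that, for small $\delta$ and all $N>0$,

$$
\mathcal D\ge m\kappa_mG+cb^2N^{m+2}-(1+cb^2)\epsilon,\qquad G\ge N^m-2\epsilon .\tag{13}
$$

The definition of $G$ gives

$$
G\le N^q+\delta N^{q+1},\qquad 0<r\le N^{-1}+\delta,\qquad G\ge\tfrac14(N^q-1)\quad\text{for }N\ge1 .
$$

Since $cz^2-rz\ge-r^2/(4c)$, we have $\mathcal D\ge\frac12\eta N^{q+2}$ when $N$ is large and $\delta$ is small. As $q>m$, (13) follows for $N\ge N_0$, with $N_0$ independent of $\delta$.

On $(0,N_0]$, both $G$ and $\mathcal D$ are $O(N^q)$ uniformly in $\delta$. They therefore converge uniformly, as $\delta\to0$, to their values for $f_0$. Now (13) follows from (9) and the inequality $N^{j+\epsilon}\ge N^j-\epsilon$, valid for $j\ge1$.

Insert (13) into (8), multiply by $e^{m\kappa_mt}$, and integrate. On $[0,t_1]$ the left side of (12) is at most $\int_\Sigma G\,dA+C\epsilon$, with $C$ independent of $\epsilon$ and $\delta$. Letting first $\delta\to0$ and then $\epsilon\to0$,

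$$
\int_\Sigma G\,dA\to\int_\Sigma(|\theta_{\tilde Y}|-b)^{-m}dA\le\int_\Sigma(|\theta_Y|-b)^{-m}dA .
$$

Sufficiently small $\epsilon$ and $\delta$ thus give (12). For $t>t_1$ the level sets in $\mathcal O$ are empty. ∎

## V. Affine Lengths and Phase Space

Consider either the future unit timelike vectors or the future null vectors $v$ at points of $\Sigma$. Equip them with the Liouville measure $d\mu=dA\,d^3v$, where $d^3v$ refers to orthonormal components tangent to $\Sigma$. For the maximal future autoparallel $\gamma$ with initial velocity $v$, define

$$
L(v)=\int_0^{\lambda_{\max}}\min\{1,w(\lambda)\}\,d\lambda,\qquad w(\lambda)=\exp\Big(-2\int_0^\lambda S_\mu\dot\gamma^\mu\,d\lambda'\Big).\tag{14}
$$

For traceless torsion, and in particular for geodesics, $L$ is the affine length. In general, if $L<\infty$ and $\int S_\mu\dot\gamma^\mu$ is bounded above, then $\gamma$ is incomplete. Let $L_{\mathcal O}$ denote the part of (14) accumulated in $\mathcal O$.

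**Proposition 5.** *For a time function on $\mathcal O$ as above, let $\mathcal T_p=\int\|N\|_p\,dt$. Then, for every $\ell>0$,*

$$
\mu\{L_{\mathcal O}>\ell\}\le\frac{4\pi}3\Big(\frac p{p-1}\,\frac{\mathcal T_p}{\ell}\Big)^p .\tag{15}
$$

*This holds for $p=3$ in the null case and for all $p\ge3$ in the timelike case.*

*Proof.* Let $E=-g(v,U)$. The geodesic spray preserves the measure $d\mathrm{Vol}\,d^3v/E$ on each mass shell, and its flux measure through $\Sigma_t$ is $\mu_t=dA\,d^3v$ [22].

The autoparallel spray differs from it by $-K^\lambda{}_{\mu\nu}v^\mu v^\nu\,\partial/\partial v^\lambda$. This field preserves $g(v,v)$ and has divergence $-2S_\mu v^\mu$. The injective transition map $\Psi_t$ from $\Sigma$ to $\Sigma_t$ therefore satisfies $\Psi_t^*\mu_t=w\mu$. Neither $B$ nor $Z$ contributes.

Take a set $\mathcal B\subset\{L_{\mathcal O}>\ell\}$ of finite measure. Let $\varpi_t$ be the push-forward by $\Psi_t$ of $\min\{1,w\}\mu$, restricted to those vectors of $\mathcal B$ whose curves reach $\Sigma_t$ in $\mathcal O$. Then $\varpi_t\le\mu_t$, and its mass is at most $\mu(\mathcal B)$.

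The inequality $N/E>s$ forces $|\vec v|<N/s$. In the timelike case it also forces $N>s$. For the stated values of $p$ we conclude

$$
\mu_t\{N/E>s\}\le\tfrac{4\pi}3\|N\|_p^p\,s^{-p}.
$$

Consequently

$$
\int\frac NE\,d\varpi_t\le\int_0^\infty\min\Big\{\mu(\mathcal B),\tfrac{4\pi}3\|N\|_p^ps^{-p}\Big\}ds=\frac p{p-1}\Big(\frac{4\pi}3\Big)^{1/p}\|N\|_p\,\mu(\mathcal B)^{1-1/p}.
$$

Since $d\lambda=N\,dt/E$, the $t$-integral of the left side is $\int_{\mathcal B}L_{\mathcal O}\,d\mu\ge\ell\mu(\mathcal B)$. Solving for $\mu(\mathcal B)$ and taking the supremum over $\mathcal B$ gives (15). ∎

## VI. Case studies

In this section $m=1$ and $Y=\frac23S$. We write $s$ for the norm of the spatial part of $\xi$, so that $(\xi^0)^2=1+s^2$. On the unit sphere $S^3$ we use a left-invariant orthonormal frame $e_i$ with $\mathring\nabla_{e_i}e_j=e_i\times e_j$, and its dual frame $e^i$.

### A. Totally Antisymmetric Torsion

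Here $Y=0$, and (1) is the metric SEC, in agreement with [5,6].

### B. Vectorial Torsion

By (4), the modified SEC reads $R_{\mu\nu}\xi^\mu\xi^\nu\ge2|Y|_\xi^2+\beta Y(\xi)^2$. Consider a Robertson-Walker metric with scale factor $a$, spatial curvature $\varkappa/a^2$, and $Y=\phi(t)\,dt$. With $\mathcal H=\dot a/a$ and $\theta=3(\mathcal H+\phi)$,

$$
\mathcal E_Y(\xi)=\big(-\dot\theta-\mathcal H\theta-\beta\phi^2\big)+s^2\Big(\frac{2\varkappa}{a^2}-\frac23\dot\theta+2\mathcal H\phi-\beta\phi^2\Big).\tag{16}
$$

On a flat torus, for $t<1$, take

$$
a=(1-t)^{-1/20},\qquad \phi=-\frac1{4(1-t)},\qquad \beta=4 .
$$

Then $\theta=-\frac35(1-t)^{-1}$ and $\mathcal E_Y=\big(\frac{19}{50}+\frac18s^2\big)(1-t)^{-2}>0$. Our hypotheses hold, although $\mathring R_{\mu\nu}\xi^\mu\xi^\nu<0$ for every causal $\xi$. They are therefore strictly weaker than those of [6]. They persist if a small, compactly supported, non-closed one-form is added to $Y$.

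**Proposition 6.** *The constants for vectorial torsion are optimal in the following sense.*

*(a) For every $\alpha<2$ and every $\beta$ there is a globally hyperbolic spacetime with $R_{\mu\nu}\xi^\mu\xi^\nu\ge\alpha|Y|_\xi^2+\beta Y(\xi)^2$ and a compact Cauchy surface on which $\theta=H<0$, such that the future volume is infinite and all causal geodesics and autoparallels are complete.*

*(b) For $\beta>3$ the constant in (2) cannot be lowered. For $0<\beta\le3$, no finite constant can take its place.*

*Proof.* (a) We may assume $\beta\ge0$. On $\mathbb R\times S^3$ with the static metric, take $Y=\epsilon\chi(t)e^3$, where $\chi=\operatorname{sech}\omega t$ and $0<\omega^2<2-\alpha$. Since $e_3$ is Killing, $\mathcal R_Y=2s^2-2\epsilon\dot\chi\,\xi^0\xi^3$. Using $|\dot\chi|\le\omega\chi$, $|\xi^0|\le1+s$ and $|Y|_\xi^2\ge\epsilon^2\chi^2$, we obtain

$$
R_{\mu\nu}\xi^\mu\xi^\nu-\alpha|Y|_\xi^2-\beta Y(\xi)^2\ge(1-2\epsilon\omega-\beta\epsilon^2)s^2+(2-\alpha-\omega^2)\epsilon^2\chi^2 .
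$$

For small $\epsilon$, the right side exceeds a positive multiple of $(\xi^0)^2$ on $|t|\le1$. The required inequality thus survives the insertion of a scale factor $a(t)$ that is $C^2$-close to $1$, equals $1$ for $|t|\ge1$, and has $\dot a(0)<0$. Then $\theta=H<0$ at $t=0$.

Along any causal geodesic or autoparallel, $E=dt/d\lambda$ obeys $|d\ln E/dt|\le|\dot a/a|+2\epsilon\chi$. The right side is integrable, so $E$ is bounded and the curve is complete.

(b) On $(-1,t_*)\times S^3$ with $0<t_*<1$, take

$$
a=(1-t)^{(\beta-6)/(\beta+6)},\qquad \phi=-\frac6{(\beta+6)(1-t)},\qquad \theta=-\frac{3\beta}{(\beta+6)(1-t)} .
$$

The first bracket of (16) vanishes. The second is positive if $\varkappa$ is large enough. For $\Sigma=\{t=0\}$,

$$
\frac{\operatorname{Vol}J^+(\Sigma)}{\int_\Sigma dA/|\theta|}=\frac{3\beta}{\beta+6}\int_0^{t_*}(1-t)^{3(\beta-6)/(\beta+6)}\,dt .
$$

As $t_*\to1$, this tends to $3\beta/(4(\beta-3))$ if $\beta>3$, and diverges otherwise. ∎

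Part (a) shows in particular that $R_{\mu\nu}\xi^\mu\xi^\nu\ge0$ together with contraction does not force a singularity.

### C. Tensorial Torsion

By (4), the modified SEC contains the divergence of $Z$. This term cannot be traded for a polynomial one.

**Proposition 7.** *There is a geodesically complete, globally hyperbolic spacetime with purely tensorial torsion, infinite future volume, and a compact Cauchy surface with $\theta=H<0$, on which*

$$
R_{\mu\nu}\xi^\mu\xi^\nu>Q_{\mu\nu}(S)\,\xi^\mu\xi^\nu
$$

*for all timelike $\xi$ and every Lorentz-covariant polynomial $Q_{\mu\nu}$ in the torsion without constant term.*

*Proof.* Let $y(t)=\frac13(e_1\sin3t+e_2\cos3t)$. On $\mathbb R\times S^3$ take $g=-dt^2+\gamma_{ij}e^ie^j$, where

$$
\gamma=\exp\big(2\epsilon(y\otimes e_3+e_3\otimes y)\big).
$$

The fields $e=\gamma^{-1/2}e_3$ and $x=\gamma^{-1/2}\dot y$ are orthonormal, and $l=\partial_t+e$ is null. Set

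$$
K_{\lambda\mu\nu}=Z_{\lambda\mu\nu}=(x_\lambda l_\mu-l_\lambda x_\mu)l_\nu .
$$

A boost with $l\mapsto\rho l$ and $x$ fixed multiplies this tensor by $\rho^2$. Its eigenvalues on rank-two tensors are $\rho^j$ with $|j|\le2$, so every term of $Q$ of degree at least two vanishes. There is no linear term, since torsion has an odd number of indices. Thus $Q=0$, and likewise the $WW$ term of (4) vanishes. The remaining torsion term is

$$
\xi^\mu\xi^\nu\mathring\nabla_\lambda Z^\lambda{}_{\mu\nu}=(l\cdot\xi)\,\xi\cdot\big(2\mathring\nabla_xl-\mathring\nabla_lx+l\,\mathring\nabla\!\cdot\!x-x\,\mathring\nabla\!\cdot\!l\big)-(x\cdot\xi)(\xi\cdot\mathring\nabla_ll).\tag{17}
$$

For $\epsilon=0$, the field $l$ is Killing and geodesic, and $\dot x=3x\times e_3$. Hence $\mathring\nabla_lx=2x\times e_3=2\mathring\nabla_xl$, and (17) vanishes.

For any $\epsilon$ we have $\mathring\nabla\cdot x=0$. At $\xi=\partial_t$, (17) then equals $k(e,x)=\epsilon+O(\epsilon^2)$. Since $\det\gamma=1$, we also have $H=0$ and $\mathring R_{00}=-|k|^2=O(\epsilon^2)$. The other components of $R_{(\mu\nu)}$ differ from their static values by $O(\epsilon)$, uniformly in $t$ by periodicity. For small $\epsilon>0$,

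$$
R_{\mu\nu}\xi^\mu\xi^\nu\ge(\epsilon-C\epsilon^2)(\xi^0)^2-C\epsilon|\xi^0|s+(2-C\epsilon)s^2\ge\tfrac\epsilon2(\xi^0)^2 .
$$

Insert a scale factor as in Proposition 6(a), and divide $e$ and $x$ by it. This gives $H<0$ at $t=0$ and preserves positivity.

The three right-invariant fields are Killing and span the tangent spaces of $S^3$. The spatial metric is uniformly equivalent to the round one. Hence the velocity of each geodesic has bounded components, which proves completeness. ∎

## VII. Singularity Theorem with Torsion

**Theorem.** *Let $(\mathcal M,g)$ be globally hyperbolic and carry a metric compatible connection with arbitrary torsion. Let $\Sigma$ be a smooth spacelike Cauchy surface. Suppose that a one-form $Y$ satisfies (5) on $J^+(\Sigma)$ and that $\theta_Y<0$ on $\Sigma$. Put $I_m=\int_\Sigma|\theta_Y|^{-m}dA$.*

*(i) If $m=1$, then*

$$
\operatorname{Vol}J^+(\Sigma)\le\frac{I_1}{\kappa_1}=\frac{3\beta}{4(\beta-3)}\,I_1 .
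$$

*(ii) If $m=1$ and $\theta_Y\le\theta_0<0$ for a constant $\theta_0$, then the timelike and the null autoparallels from $\Sigma$ each satisfy*

$$
\mu\{L>\ell\}\le\frac{576\pi\,I_1}{\kappa_1^2\,\theta_0^2\,\ell^3}\qquad(\ell>0).
$$

*(iii) If $m\ge3$, then the timelike autoparallels from $\Sigma$ satisfy*

$$
\mu\{L>\ell\}\le\frac{4\pi}3\,I_m\Big(\frac m{(m-1)\kappa_m\ell}\Big)^m\qquad(\ell>0).
$$

*The bounds (ii) and (iii) also hold for geodesics, with $L$ the affine length.*

*In particular, let $m=1$ and let $\Sigma$ be compact, or more generally let $I_1<\infty$ and $\sup_\Sigma\theta_Y<0$. Then almost every timelike geodesic and almost every null geodesic is future incomplete. So is almost every causal autoparallel along which $\int S_\mu\dot\gamma^\mu\,d\lambda$ is bounded above.*

*Proof.* Fix $\mathcal O$ as in Proposition 4. With $b=0$, (12) gives

$$
\mathcal T_m\le(I_m+\varepsilon)^{1/m}/\kappa_m .
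$$

For $m=1$ the left side is $\operatorname{Vol}\mathcal O$. For $m\ge3$ we insert it into (15) with $p=m$.

For (ii) take $b=|\theta_0|/2$. Then $(|\theta_Y|-b)^{-1}\le2/|\theta_Y|$ and $c>1/4$, so (12) yields

$$
\int e^{\kappa_1t}\|N\|_3^3\,dt\le\frac{16(2I_1+\varepsilon)}{\theta_0^2}.
$$

By Hölder's inequality, $\mathcal T_3^3\le64(2I_1+\varepsilon)/(\kappa_1\theta_0)^2$. We insert this into (15) with $p=3$.

In each case let $\varepsilon\to0$, and let $\mathcal O$ increase to $J^+(\Sigma)$. Then $L_{\mathcal O}$ increases to $L$, which proves (i)–(iii).

The hypotheses involve only $g$ and $Y$, so the same argument applies to the Levi-Civita connection. Finally, letting $\ell\to\infty$ in (ii) gives $L<\infty$ almost everywhere. ∎

We add three remarks.

First, the theorem contains that of [6]. If $Y=0$, then (5) holds for all $m$ and $\beta$. Suppose that $H\le\theta_0<0$ and that $\Sigma$ has finite area. In (iii) for geodesics, let $\beta\to\infty$ and then $m\to\infty$. This gives $\mu\{L>\ell\}=0$ for every $\ell>3/|\theta_0|$. The set $\{L>\ell\}$ is open, so it is empty.

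By global hyperbolicity, a timelike curve is no longer than some geodesic with the same endpoints [1]. Hence no timelike curve from $\Sigma$ has length greater than $3/|\theta_0|$. For general $\Sigma$ and a curve ending at $p$, apply this in the domain of dependence of a relatively compact open subset of $\Sigma$ containing $J^-(p)\cap\Sigma$.

Second, the same localisation makes (i) informative when $I_1=\infty$. Every open $\Omega\subset\Sigma$ satisfies $\operatorname{Vol}D^+(\Omega)\le\kappa_1^{-1}\int_\Omega dA/|\theta_Y|$.

Third, the proviso on autoparallels is automatic for traceless torsion. This includes totally antisymmetric torsion, tensorial torsion and the Weyssenhoff fluid. Part (ii) then covers null autoparallels, even when they are not null geodesics.

## VIII. Conclusion

For vectorial and totally antisymmetric torsion, the pointwise inequality (1) and the contraction of a compact Cauchy surface force a singularity. The metric need satisfy neither the strong nor the null energy condition. The vectorial constants are optimal, and Proposition 7 excludes any covariant polynomial condition of this kind for tensorial torsion.

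Under the weakest hypothesis, $m=1$, we obtain finite volume and almost-everywhere incompleteness, and we do not claim a uniform length bound for all timelike curves. We also leave open whether the proviso on $\int S_\mu\dot\gamma^\mu\,d\lambda$ can be removed when $Y=\frac23S$.

## Appendix A: Long-Time Existence of the Flow

We prove Proposition 3, writing $\theta$ for $\theta_{\tilde Y}$, $\phi$ for $\tilde Y(U)$, and $f$ for $f_\delta$. Let $n=h^{-1}\partial_\tau$, $\nu=-g(U,n)\ge1$ and $n_\top=n-\nu U$, so that $|n_\top|^2=\nu^2-1$.

For a graph $\tau=u(t,x)$ the flow reads

$$
u_t=(h\nu)^{-1}f^{-1}(\theta),\qquad \theta=a^{ij}(x,u,Du)\,u_{ij}+a_0(x,u,Du),\tag{A1}
$$

with $a^{ij}$ positive definite. This equation is parabolic, so a smooth solution exists for a short time. In Steps 1–4 constants may depend on $\delta$, but not on $t$.

*Step 1: positivity and height.* For small $\delta$ we have $\theta>f(0)=-b-1/\delta$ initially, that is, $N>0$. Since $\partial_t\theta=f'\partial_tN$, Eq. (6) is a homogeneous linear parabolic equation for $N$. Thus $N>0$ and $\theta>f(0)$ persist.

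Choose $T'<T$ above $\Sigma_0$ such that the level set $\tau=T'$ has $\theta<f(0)$. At a first contact with this level set, the graph would also have $\theta<f(0)$. Hence $u<T'$, and the flow stays in a compact slab on which $\tilde Y$ is smooth.

*Step 2: tilt.* The vectors of an orthonormal frame adapted to $\Sigma_t$ have components $O(\nu)$. Differentiating $\nu$ and $\tau$, and using the Codazzi equation as in [16], gives

$$
\begin{aligned}
D_i\nu&=-k_{ij}n_\top^j+O(\nu^2), &\Delta\nu&=\nu|k|^2-n_\top\!\cdot DH+O(\nu^2|k|+\nu^3),\\
\partial_t\nu&=-n_\top\!\cdot DN+O(N\nu^2), &\Delta\tau&=H\nu/h+O(\nu^2).
\end{aligned}
$$

Also $D\tau=-n_\top/h$ and $\partial_t\tau=N\nu/h$. Further,

$$
f'DN=DH+3D\phi,\qquad n_\top\!\cdot D\phi=O(\nu^2|k|+\nu^3),\qquad Nf'\le C,\qquad H=\theta-3\phi\ge-C\nu .
$$

For $\mathcal L=f'\partial_t-\Delta$ we therefore have

$$
\mathcal L\nu\le-\tfrac56\nu|k|^2+C\nu^3,\qquad \mathcal L\tau\le C\nu^2 .
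$$

Let $\lambda$ be large. Suppose that the maximum of $\ln\nu+\lambda\tau$ over a time interval $[0,t']$ occurs at $t>0$, at a point where $\nu\ge2$. There $D\nu=\lambda\nu n_\top/h$. With $e=n_\top/|n_\top|$ this implies $k(e,e)\le-(\lambda/h-C)\nu$.

Since $H\ge-C\nu$, the other two diagonal entries of $k$ sum to at least $(\lambda/h-C)\nu$. Thus $|k|^2\ge\frac32(\lambda/h-C)^2\nu^2$. It follows that

$$
0\le\mathcal L(\ln\nu+\lambda\tau)\le-\tfrac56|k|^2+\frac{\lambda^2\nu^2}{h^2}+C(1+\lambda)\nu^2\le\Big(-\frac{\lambda^2}{4h^2}+C(1+\lambda)\Big)\nu^2 .
$$

This is impossible for large $\lambda$. Hence $\nu$ is bounded.

*Step 3: speed.* A spatial maximum of $\theta$ is also one of $N$. There (6) and Step 2 give $\partial_t\theta\le-N(H^2/3-C)$. Hence $\theta$ and $N$ are bounded above.

*Step 4: regularity.* Each graph is uniformly spacelike and has bounded mean curvature. The Hölder gradient estimate for quasilinear elliptic equations [23, Ch. 13] bounds $u(t,\cdot)$ in $C^{1,\gamma}$. Since $u_t$ is bounded, interpolation makes $Du$ Hölder continuous in $(t,x)$.

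Continue the convex function $f^{-1}$ affinely outside the bounded range of $\theta$. Then (A1) has the form $u_t=F(D^2u,t,x)$, where $F$ is uniformly elliptic and convex in $D^2u$, and

$$
|F(M,t,x)-F(M,t',x')|\le C(1+|M|)\big(|x-x'|+|t-t'|^{1/2}\big)^{\gamma'}
$$

for some $\gamma'>0$. Solutions of such equations obey interior parabolic $C^{2,\gamma''}$ estimates for some $\gamma''>0$ [24]. Schauder estimates then bound all higher derivatives, so the flow exists for all time.

*Step 5: progress.* At a minimum of $u$ with value at most $T_1$, we have $\nu=1$. Comparison with the level set gives $f_\delta(N)\ge-C_1$, where $C_1\ge0$ is independent of $\delta$. For small $\delta$ this forces $N\ge1/(2C_1+2)$. Thus $\min u$ increases at a rate bounded below independently of $\delta$ until it exceeds $T_1$. ∎

## Appendix B: Non-Compact Cauchy Surfaces

We complete the proof of Proposition 4, assuming $\mathcal O\neq\emptyset$.

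Choose Cauchy surfaces $\Sigma^{(1)}\subset I^-(\Sigma^{(2)})$ and $\Sigma^{(2)}\subset I^-(\Sigma)$. Choose compact sets with $\mathcal K\subset I^-(\mathcal K_1)$ and $\mathcal K_1\subset I^-(\mathcal K_2)$. The boundaries of $I^-(\Sigma^{(j)}\cup\mathcal K_j)$, $j=1,2$, are disjoint Cauchy surfaces. By [21] there is a smooth spacelike Cauchy surface between them, and it is a level set $\{\tau=T\}$ of an orthogonal splitting.

Then $\mathcal K\subset\{\tau<T_1\}$ for some $T_1<T$, and $J^+(\Sigma)\cap\{\tau\le T\}$ is compact. The surface $\Sigma$ is the graph of a smooth function $u_0$, and $\{u_0\le T\}$ is compact.

Take a compact domain with smooth boundary that contains $\{u_0\le T\}$ in its interior. Embed it in its double $\bar\Sigma$, and extend $h$, $g_\tau$ and $Y$ smoothly to $\mathbb R\times\bar\Sigma$. Choose $\Lambda$ so that (10) holds for $\min u_0\le\tau<T$.

For small $\rho>0$, let $\chi$ be smooth, concave and non-decreasing, equal to the identity below $T-2\rho$ and constant above $T-\rho$. Let $\Sigma_0$ be the graph of $\chi(u_0)$, extended by that constant over $\bar\Sigma$. It agrees with $\Sigma$ below $\tau=T-2\rho$, and we require $T-2\rho>T_1$.

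The rest of $\Sigma_0$ lies in the collar $T-2\rho\le\tau<T$. It is uniformly spacelike for small $\rho$, since $0\le\chi'\le1$. Its mean curvature is bounded above independently of $\rho$, since $\chi''\le0$. As $\rho\to0$, the function $\psi$ diverges uniformly in the collar. Therefore $\theta_{\tilde Y}\to-\infty$ uniformly on this part of $\Sigma_0$, whose area stays bounded. For small $\rho$,

$$
\int_{\Sigma_0}(|\theta_{\tilde Y}|-b)^{-m}dA\le\int_\Sigma(|\theta_Y|-b)^{-m}dA+\frac\varepsilon2 .
$$

Every point above $\Sigma_0$ with $\tau<T$ lies in the original $J^+(\Sigma)$ or in the collar. In the first case $\mathcal E_Y\ge0$. In the second, $\mathcal E_Y\ge-C\xi(\tau)^2$, which half of the last term of (10) absorbs when $\rho$ is small. Thus (11) holds above $\Sigma_0$ for some $\eta>0$.

The argument of Sec. IV now applies to $\Sigma_0$. The set $\mathcal O$ and its initial surface have not been altered, so restricting the foliation to $\mathcal O$ proves (12). ∎

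## References

[1] S. W. Hawking and G. F. R. Ellis, *The Large Scale Structure of Space-Time* (Cambridge University Press, 1973).

[2] F. W. Hehl, P. von der Heyde and G. D. Kerlick, Phys. Rev. D **10**, 1066 (1974).

[3] G. Esposito, *The singularity problem for space-times with torsion*, arXiv:gr-qc/9509004.

[4] J. A. R. Cembranos, J. Gigante Valcarcel and F. J. Maldonado Torralba, *Non-geodesic incompleteness in Poincaré gauge gravity*, arXiv:1901.09899.

[5] P. Luz and F. C. Mena, *Singularity theorems and the inclusion of torsion in affine theories of gravity*, arXiv:1909.00018.

[6] A. van de Venn, U. Agarwal and D. Vasak, *Toward singularity theorems with torsion*, arXiv:2407.21107.

[7] I. P. Lobo, A. B. Barreto and C. Romero, *Space-time singularities in Weyl manifolds*, arXiv:1506.02180.

[8] J. S. Case, *Singularity theorems and the Lorentzian splitting theorem for the Bakry-Emery-Ricci tensor*, arXiv:0712.1321.

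[9] G. J. Galloway and E. Woolgar, *Cosmological singularities in Bakry-Émery spacetimes*, arXiv:1312.3410.

[10] J.-H. Treude and J. D. E. Grant, *Volume comparison for hypersurfaces in Lorentzian manifolds and singularity theorems*, arXiv:1201.4249.

[11] M. Graf and C. Sormani, *Lorentzian area and volume estimates for integral mean curvature bounds*, arXiv:2106.02319.

[12] M. Braun, *Exact d'Alembertian for Lorentz distance functions*, arXiv:2408.16525.

[13] L. García-Heveling, *Volume singularities in general relativity*, Lett. Math. Phys. **114** (2024).

[14] F. Cavalletti and A. Mondino, *A singularity theorem in terms of asymptotic expansion*, arXiv:2606.11825.

[15] C. Gerhardt, *Curvature flows and CMC hypersurfaces*, arXiv:0806.1968.

[16] R. Bartnik, Commun. Math. Phys. **94**, 155 (1984).

[17] S. Brendle, Publ. Math. IHÉS **117**, 247 (2013).

[18] J. Li and C. Xia, *An integral formula for affine connections*, arXiv:1609.01008.

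[19] G. J. Galloway and R. Schoen, Commun. Math. Phys. **266**, 571 (2006).

[20] A. Borde, A. H. Guth and A. Vilenkin, Phys. Rev. Lett. **90**, 151301 (2003).

[21] A. N. Bernal and M. Sánchez, Commun. Math. Phys. **243**, 461 (2003); Lett. Math. Phys. **77**, 183 (2006).

[22] J. Ehlers, in *General Relativity and Cosmology*, edited by R. K. Sachs (Academic Press, 1971).

[23] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order* (Springer, 2001).

[24] L. Wang, *On the regularity theory of fully nonlinear parabolic equations: II*, Commun. Pure Appl. Math. **45**, 141 (1992).
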